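# Persistence of centrality in random growing graphs with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the most central nodes of a random growing graph in which each new node brings $m\ge2$ edges. Centrality is measured by the sum of distances to all other nodes. Its minimizer, the median, is the centroid when the graph is a tree. For uniform attachment, and for preferential attachment with weight $\deg+\delta$ for any $\delta>0$, we prove that with probability 1 one node is the unique median from some time on. The same holds for the $K$ most central nodes and their order, for every $K$. For these models, this answers the question of Jog and Loh on the persistence of centrality beyond trees. The proof assigns to each node a random strength, read off from the growth of the balls around it, and shows that the strength determines the node's average distance up to $o(1)$.

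## 1 Introduction

Nodes are usually ranked by centrality from one snapshot of a network that is still growing. Such a ranking is informative only if further growth does not keep overturning it. A measure of centrality is called *persistent* if its top nodes almost surely stop changing after a finite time. The question also arises in network archaeology, where central nodes serve as candidates for the first node [8].

For trees, persistence is well understood. Jog and Loh [16] proved that the centroid persists in uniform attachment, preferential attachment and diffusion trees. Other attachment rules were treated in [3, 17], and Coll Josifov, Devroye and Lugosi [9] recently compared five measures on uniform attachment trees. These arguments use the fact that deleting an edge splits a tree into two parts whose sizes are easy to follow.

When each node brings $m\ge2$ edges, this structure is lost. Root finding remains possible [4, 7], but to our knowledge persistence has been established only for the degree [2, 10, 13]. The degree persists under affine preferential attachment and fails to persist under uniform attachment [2]. Jog and Loh [16, Section 6(vi)] singled out graphs with cycles as a hard open case, and asked whether any notion of centrality persists there.

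The centroid of a tree minimizes the sum of distances to the other nodes [20]. This definition, known as closeness centrality, makes sense in any connected graph, and the minimizer is called the *median*. Our main result is that **for every $m\ge2$, in uniform attachment and in preferential attachment with $\delta>0$, the median is persistent, and so is the ordered list of the $K$ most central nodes** (Theorems 2 and 3).

| model | largest degree | median |
|---|---|---|
| uniform attachment, $m=1$ | not persistent [2] | persistent [16] |
| preferential attachment, $m=1$, $\delta>0$ | persistent [2] | persistent [3] |
| uniform attachment, $m\ge2$ | not persistent [2] | **persistent** |
| preferential attachment, $m\ge2$, $\delta>0$ | persistent [2] | **persistent** |

Our method does not cover $\delta\le0$. In particular it leaves out the Barabási–Albert graph, where the node of largest degree is known to persist [13].

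Average distances are of order $\log n$, whereas two fixed nodes differ in average distance by a bounded amount. First-order results, such as those of van der Hofstad and Zhu [15] for typical distances and of Devroye and Janson [11] for directed distances, therefore cannot rank the nodes. Our second result supplies the required precision (Theorem 1). Each node $v$ has a strength $D(v)>0$, the strengths are almost surely distinct, and the average distance from $v$ is $\Phi_n(D(v))+o(1)$. Here $\Phi_n$ is a decreasing function that is the same for all nodes.

To explain the proof, place node $i$ at position $\log i$. The ball of radius $t$ around a fixed node fills the line up to a point that advances at constant speed, like a Fisher–KPP front. Such a front remembers its initial state through one number [6]. For branching processes this number is the limit of the derivative martingale [1, 18], which is the model for $D(v)$. From Nolen, Roquejoffre and Ryzhik [19] we borrow the idea of matching two descriptions of the front at a distance that is a small power of time. We cannot apply these results directly, because the ball contains many cycles and $D(v)$ depends on them.

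Section 2 defines the models and the basic tools. Section 3 constructs the strengths, and Section 4 compares two fixed nodes. Section 5 controls all late nodes at once and proves that the median persists. Section 6 treats the top $K$ nodes, and Section 7 lists open problems. Random walk estimates are proved in Appendix A.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. The positive constants $C$ and $c_1$ may change from line to line, and may be random in almost sure statements. A quantity is *negligible in $T$* if it is $O(T^{-k})$ for every $k$.

### 2.1 Centrality

Let $G_2\subset G_3\subset\cdots$ be connected graphs, where $G_n$ has node set $[n]$ and graph distance $d_n$. Put
$$F_n(v)=\frac1n\sum_{u\in[n]}d_n(u,v).$$

**Definition 2.1.** A minimizer of $F_n$ is a *median* of $G_n$. A node is the *persistent median* if it is the unique median of $G_n$ for all large $n$.

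### 2.2 Random growing graphs

**Definition 2.2.** Fix $m\ge2$ and $\delta\in(0,\infty]$. Every node $j\ge2$ has $m$ *slots*, each holding an edge to an older node. The slots of node 2 point to node 1. The slots of $j\ge3$ are filled in turn, and each points to $i<j$ with probability proportional to $\delta$ plus the current degree of $i$. The case $\delta=\infty$ means that the choices are uniform and independent. We write $G=\bigcup_nG_n$.

We use the Pólya urn representation [5], in the form of [14, Theorem 5.10]. Let $\psi_1=1$, and let $\psi_j\sim\mathrm{Beta}(m+\delta,\,(2j-3)m+(j-1)\delta)$ be independent for $j\ge2$. For $\delta=\infty$, let $\psi_j=1/j$. Given $\psi$, the slots are independent, and a slot of $j$ points to $i<j$ with probability
$$p(j,i)=\psi_i\prod_{i<l<j}(1-\psi_l).$$
Write $p(j,A)=\sum_{i\in A,\,i<j}p(j,i)$ and $\bar p(i,j)=p(i\vee j,i\wedge j)$. Set
$$\chi=\frac{m+\delta}{2m+\delta}\in(\tfrac12,1],\qquad g=1+\frac1{m+\delta},\qquad\gamma_i=\frac{i\psi_i}\chi .$$
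For uniform attachment, $\chi=g=\gamma_i=1$.

The $\gamma_i$ are independent, with uniformly exponential tails, $\mathbb E\gamma_i=1+O(1/i)$ and $\mathbb E\gamma_i^2=g+O(1/i)$. By standard bounds for sums of independent variables, the probability that the following hold for all $i<j$ tends to 1 as $C_0\to\infty$:
$$\gamma_i\le C_0\log(i+1),\qquad\Big|\sum_{l\le j}\gamma_l-j\Big|+\Big|\sum_{l\le j}\gamma_l^2-gj\Big|\le C_0j^{2/3},\qquad\sum_{l\le j}\gamma_l^3\le C_0j,\tag{2.1}$$
$$\Big|\log\frac{p(j,i)}{\chi\gamma_i\,i^{\chi-1}j^{-\chi}}\Big|\le C_0i^{-1/3}.\tag{2.2}$$
We fix a large $C_0$ and condition on (2.1) and (2.2) throughout. This is no restriction for almost sure statements.

### 2.3 Counting paths

Paths are self-avoiding, and parallel edges are distinguished. For $\alpha\in(1-\chi,\chi)$, (2.1) and (2.2) give $\sum_i\bar p(i,j)(1+\gamma_i)i^{-\alpha}\le C(1+\gamma_j)j^{-\alpha}$. Iterating,
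$$\mathbb E\Big[\sum_{\text{paths }(j,i_1,\dots,i_s)}i_s^{-\alpha}\,\Big|\,\psi\Big]\le C^s(1+\gamma_j)j^{-\alpha}.\tag{2.3}$$

A sharper count uses two *types*, $\downarrow$ and $\uparrow$, which record whether the next step goes to an older or a younger node. Put $x_1=\chi/(\chi-\alpha)$, $x_2=\chi/(\alpha+\chi-1)$ and
$$M(\alpha)=\begin{pmatrix}mx_1&gx_1\\ m(m-1)x_2&mx_2\end{pmatrix}.$$
The Perron root of this matrix is
$$\lambda(\alpha)=\tfrac12\Big(m(x_1+x_2)+\sqrt{m^2(x_1-x_2)^2+4gm(m-1)x_1x_2}\Big).$$
It exceeds 1, is symmetric about $1/2$, and increases strictly to infinity on $[1/2,\chi)$. Hence $\alpha^{-1}\log\lambda(\alpha)$ attains its minimum at some $\theta\in(1/2,\chi)$. Define
$$\beta=\log\lambda(\theta),\qquad c=\beta/\theta=\lambda'(\theta)/\lambda(\theta).$$

Let $h$ be a positive right Perron vector of $M(\alpha)$. The *$\alpha$-walk* $(X_t,\sigma_t)$ moves as follows. In type $\downarrow$, $X$ decreases by an exponential variable of rate $\chi-\alpha$. In type $\uparrow$, it increases by one of rate $\alpha+\chi-1$. Independently of the jump, the type changes according to $P_{\sigma\sigma'}=M_{\sigma\sigma'}h_{\sigma'}/(\lambda h_\sigma)$. The stationary drift is $-\lambda'(\alpha)/\lambda(\alpha)$.

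We obtain two centered walks. The *forward walk* is $Y_t=X_t-ct$ with $\alpha=1-\theta$. The *backward walk* is $X_t+ct$ with $\alpha=\theta$. From now on, $h$, $P$ and the stationary law $\pi$ of $P$ refer to the forward walk.

**Lemma 2.1.** *Start the $\alpha$-walk at $X_0=\log i_0$, and put $I_s=\lfloor e^{X_s}\rfloor$. For $f\ge0$,*
$$\mathbb E\sum_{\text{paths }(i_0,\dots,i_t)}\frac{(1+\gamma_{i_t})f(i_0,\dots,i_t)}{\lambda(\alpha)^t\,i_t^{\alpha}}\le\frac{C\log(i_0+1)}{i_0^{\alpha}}\max_{\sigma_0}\mathbb E\Big[f(I_0,\dots,I_t)\prod_{s\le t}(1+CI_s^{-1/3})\Big].$$
*For several paths, each meeting the earlier ones only in its first node, the bound may be applied to one path at a time, starting with the last.*

*Proof.* Given $\psi$, the probability that prescribed slots point to prescribed nodes is a product, which we bound by (2.2). Bound $\gamma_{i_0}$ by (2.1). Then drop the conditioning on (2.1) and (2.2), at the cost of a constant, and average over the other $\gamma_i$.

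Up to a factor $1+O(1/i)$, an interior node $i$ entered by a down step contributes $m$ if it is left by a down step, and $g$ if it is left by an up step. An up step has $m$ possible slots. The node it enters contributes $m-1$ if it is left by a down step, and 1 otherwise.

Now represent $i$ by the interval $[\log i,\log(i+1))$. The factor $\chi i^{\chi-1}j^{-\chi}$ is at most $1+C/i$ times the integral, over the interval of the next node, of $\chi e^{-\chi x}$ for a down jump of size $x$, or of $\chi e^{(1-\chi)x}$ for an up jump. Tilting these kernels by $e^{-\alpha X}h_\sigma/\lambda(\alpha)$ gives the $\alpha$-walk.

With several paths, we bound the $\gamma$-factor of each first node by (2.1). The remaining factors involve distinct, independent variables. ∎

### 2.4 Explorations

To *expand* a node is to reveal all edges at it. Suppose a set $U$ has been expanded adaptively. A slot is *free* if it neither belongs to nor points to a node of $U$. Given $\psi$ and the revealed edges, the free slots are independent, and a free slot of $j$ has law $p(j,\cdot)$ conditioned to avoid $U$.

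For $0\le N<v$, let $B_t$ and $S_t$ be the ball and sphere of radius $t$ around $v$ in $G\setminus[N]$. Unless stated otherwise, $N=0$. Let $\mathcal F_t$ be generated by $\psi$ and the expansion of $B_{t-1}$. For $i\in S_t$, let $q_i$ be the number of its slots that are then free.

The *height* and *weight* of a node at time $t$, and the *mass* of a set, are
$$y_t(i)=\log i-ct,\qquad\omega_t(i)=e^{-\beta t}i^{\theta-1}=e^{-ct-(1-\theta)y_t(i)},\qquad\|A\|_t=\sum_{i\in A}(1+\gamma_i)\omega_t(i).$$
Put $\varrho_\uparrow(x)=e^{(\chi-\theta)x}\mathbf 1_{x<0}$ and $\varrho_\downarrow(x)=e^{-(\theta+\chi-1)x}\mathbf 1_{x>0}$. Both are at most $\varrho(x)=e^{-(\chi-\theta)|x|}$. Let $y=y_t(a)$. Up to the error factor in (2.2),
$$\bar p(a,i)\approx\chi e^{-\theta y}\omega_t(i)\times\begin{cases}\gamma_i\,\varrho_\uparrow(y_t(i)-y),&i<a,\\ \gamma_a\,\varrho_\downarrow(y_t(i)-y),&i>a.\end{cases}\tag{2.4}$$
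In particular, for any set $A$,
$$p(a,A)\le C\|A\|_te^{-\theta y},\qquad\sum_{i\in A}\bar p(a,i)\le C(1+\gamma_a)\|A\|_te^{-\theta y}.\tag{2.5}$$
The rates at which the sphere reaches a node $a$ are the *intensities*
$$\Lambda_t^\downarrow(a)=p(a,S_t),\qquad\Lambda_t^\uparrow(a)=\sum_{j\in S_t,\,j>a}q_j\,p(j,a).$$

## 3 Growth of the ball around a node

Let $T\ge t+N+2$ and $b=\log^2T$. We write $\Xi\prec\Xi'$, or $\Xi=O_\prec(\Xi')$, if for every $\eta>0$ the probability that $|\Xi|>T^\eta\Xi'$ is negligible in $T$, uniformly in the other parameters.

Join each node of $S_{s+1}$ to its oldest neighbor in $S_s$. This defines a tree of geodesics, so each $i\in S_t$ has a sequence of heights $(y_0,\dots,y_t)$ along its tree path. Our first lemma gives upper bounds that remain valid where the ball has many cycles. Its proof follows the pattern of Kac's moment formula.

**Lemma 3.1.** *Let $t_0=\min(t,b^2)$, and let $f$ be a function of $(y_s)_{t_0\le s\le t}$ with $0\le f\le1+y_t^+$. Let $f^*$ be its supremum over changes of each coordinate by at most 1. Let $E_f$ be the supremum of $\mathbb E[f^*(Y);\,Y>-3b\text{ throughout}]$ over forward walks started at a time $s\le t_0$ and a height in $[-2b,b^2]$. Then, for every $k$,*
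$$\sum_{i\in S_t}(1+\gamma_i)\omega_t(i)f(y_{t_0},\dots,y_t)\prec(N+1)^{\theta-1}E_f+T^{-k}.$$

*Proof.* Call a pair $(s,i)$ *low* if $N<i\le\max(e^{cs/2},e^{cs-b})$. Cut each tree path at its last low pair, or at $(0,v)$ if it has none. Let $\Xi_{s,i}$ be the contribution of the paths cut at $(s,i)$. After the cut, heights exceed $-b$ and the product in Lemma 2.1 is bounded.

Expand the $k$th power of $\Xi_{s,i}$. The $k$ remaining portions form a tree. Each portion leaves the union of the earlier ones at some node $i'$ and time $s'\ge s$, with at most $k$ candidates for each $s'$. Lemma 2.1 gives
$$(\mathbb E\,\Xi_{s,i}^k)^{1/k}\le C_k\sum_{s'=s}^t\sup_{i'}\ \log(i'+1)\,\omega_{s'}(i')\,E(s',i').$$
Here $E(s',i')=E_f$ if $s'\le t_0$ and $y_{s'}(i')\in[-2b,b^2]$, and $E(s',i')=C(T+\log i')$ otherwise. Always $i'>N$, and $i'\ge i$ when $(s,i)$ is low.

At each time $s>2b/c$, the low pairs have total weight at most $Ce^{-\theta b}$, so their contribution is negligible. The other low pairs number at most $Te^b$, have height at least $-2b$, and have total weight at most
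$$C\sum_{s:\,e^{cs/2}>N}e^{-\beta s/2}\le C(N+1)^{-\theta}\le C(N+1)^{\theta-1}.$$
For these pairs and for $(0,v)$, a term with $s'>b^2$ or $y_{s'}(i')>b^2$ has $\omega_{s'}(i')\le e^{-c_1b^2}$. Such terms are negligible even after summation. The remaining terms sum to at most $Cb(N+1)^{\theta-1}E_f$. Minkowski's and Markov's inequalities, with $k$ large, finish the proof. ∎

By Lemma A.1(ii), the choice $f=1+y_t^+$ gives
$$\sum_{i\in S_t}(1+\gamma_i)\omega_t(i)(1+y_t(i)^+)\prec(N+1)^{\theta-1},\qquad\text{and hence}\qquad\|B_t\|_t\prec1.\tag{3.1}$$

At large heights the ball is sparse, and it grows almost linearly. For a function $\varphi(y,\sigma)$ and $A\subseteq S_t$, put
$$\langle A,\varphi\rangle_t=\sum_{i\in A}\omega_t(i)\big[q_ih_\downarrow\varphi(y_t(i),\downarrow)+\gamma_ih_\uparrow\varphi(y_t(i),\uparrow)\big].$$
Let $Q$ be the transition operator of the forward walk. Let $[\varphi]$ be $\sup|\varphi|$ plus the largest total variation of $\varphi$ on a unit interval. Since jumps are exponential, $[Q\varphi]\le C\sup|\varphi|$.

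**Lemma 3.2.** *Here $b\ge1$ is arbitrary, with $N\le e^{ct+b}$. Let $A\subseteq S_t$ be an $\mathcal F_t$-measurable set of nodes of height at least $b$. Let $A'\subseteq S_{t+1}$ be a set of neighbors of $A$ containing every node of $S_{t+1}$ whose only edge to $S_t$ leads to $A$. Suppose that $\varphi$ vanishes for $y\le b$, that $[\varphi]\le1$, and that*
$$\varepsilon=(1+\|B_t\|_t)(t+b)e^{-\theta b}+e^{-(ct+b)/3}$$
*is smaller than a suitable constant. Then $\langle A',\varphi\rangle_{t+1}=\langle A,Q\varphi\rangle_t+\xi+\xi'$, where, conditionally on $\mathcal F_t$,*
$$\mathbb E\xi=0,\qquad\mathbb E\xi^2\le Ce^{-ct-(1-\theta)b}\|A\|_t,\qquad\mathbb E|\xi'|\le C\varepsilon\|A\|_t.$$
*The nodes of $A'$ above height $b$ with several edges to $S_t$ have conditional expected mass at most $C\varepsilon\|A\|_t$.*

*Proof.* For each edge between $A$ and a node $i\notin B_t$ with $y=y_{t+1}(i)>b$, record the value
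$$\omega_{t+1}(i)\big[qh_\downarrow\varphi(y,\downarrow)+\gamma_ih_\uparrow\varphi(y,\uparrow)\big].$$
Here $q=m-1$ if the edge is a slot of $i$, and $q=m$ otherwise. The total $\Sigma$ of these values is a sum of independent terms, one for each free slot. Put $\xi=\Sigma-\mathbb E[\Sigma\mid\mathcal F_t]$.

By (2.1) and (2.5), every node $i$ of height at least $b$ satisfies $\sum_{j\in B_t}\bar p(i,j)\le C\varepsilon$. Thus conditioning the relevant slots to avoid $B_{t-1}$ changes their probabilities by a factor $1+O(\varepsilon)$. Dropping the restriction $i\notin B_t$ adds at most
$$C\sum_{i\in B_t,\ y_t(i)>b}(1+\gamma_i)^2\omega_t(i)e^{-\theta y_t(i)}\|A\|_t\le C\varepsilon\|A\|_t$$
to the mean.

In the unrestricted mean, use (2.2), and sum by parts using (2.1). This replaces $\gamma_i$ by 1, $\gamma_i^2$ by $g$, and sums by integrals. All labels are at least $e^{ct+b}$, so the error is $O(e^{-(ct+b)/3}\|A\|_t)$. The result is $\langle A,Q\varphi\rangle_t$, by the definition of $M(1-\theta)$.

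The variance bound follows from $\omega_{t+1}(i)\le e^{-ct-(1-\theta)b}$ and the bound on $\sum\gamma_i^3$.

Finally, $\Sigma$ and $\langle A',\varphi\rangle_{t+1}$ differ only through nodes with several edges to $S_t$. Given one edge from such a node to $A$, the expected number of further edges to $S_t$ is at most $C\varepsilon$. So these nodes, counted once per edge to $A$, have expected mass at most $C\varepsilon\|A\|_t$. ∎

Define $D_t^\sigma=\langle S_t,y^+\mathbf 1_\sigma\rangle_t$ and $D_t=D_t^\downarrow+D_t^\uparrow$.

**Lemma 3.3.** *Suppose $N$ is at most a fixed power of $t$, and let $T$ be a larger fixed power of $t$.*

1. *$\|S_t\|_t\prec t^{-1/2}$.*
2. *$D_{t'}-D_t\prec t^{-1/2}$ for $t\le t'\le2t$, and $D_{t+1}^\sigma-\sum_{\sigma'}D_t^{\sigma'}P_{\sigma'\sigma}\prec t^{-1/2}$.*
3. *Let $r=\lfloor t^{0.99}\rfloor$. There are constants $C_\sigma>0$ such that, simultaneously for all $y\in[t^{0.01},t^{0.4}]$,*
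$$\langle S_t,\varrho_\sigma(\cdot-y)\mathbf 1_\sigma\rangle_t=yt^{-3/2}\big(C_\sigma D_r+O_\prec(t^{-0.005})\big),$$
$$\sum_{i\in S_t}(1+\gamma_i)\omega_t(i)\varrho(y_t(i)-y)\le yt^{-3/2}\big(CD_r+O_\prec(t^{-0.005})\big).$$

*Proof.* Part 1 follows from Lemmas 3.1 and A.1(ii). By Lemmas 3.1 and A.1(i), the mass of $S_t$ above height $t^{1/2+\eta}$ is negligible, even when weighted by height. We may therefore truncate the function $y^+$ at $t$.

For $J\le s$, let $A_s$ be the set of nodes of $S_s$ whose tree path stays above $b$ during $[J,s]$. Let $Q_s^b$ be the $s$-step operator of the forward walk killed at or below $b$, including at time 0. We take $J$ between $r$ and $t$, and $s\le2t$. Iterate Lemma 3.2, stopping if the mass of the ball exceeds $T$. By (3.1) and the inequalities of Markov and Chebyshev, outside an event of negligible probability,
$$\langle A_s,\varphi\rangle_s=\langle S_J,Q^b_{s-J}\varphi\rangle_J+\text{a negligible term}\tag{3.2}$$
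for any given $\varphi$ with $[\varphi]\le Ct$. The nodes of $S_s\setminus A_s$ will be bounded by Lemma 3.1.

For part 2, take $J=t$ and $s=t'$. A walk killed at $-3b$ survives until time $t$ with probability at most $Cb^2t^{-1/2}$. Once it has returned to height $b+1$ or below, its expected final height on survival is at most $Cb$. Hence $S_{t'}\setminus A_{t'}$ contributes $O_\prec(t^{-1/2})$ to $D_{t'}$.

By Lemma A.1(ii), $Q^b_{t'-t}y^+=y^++O(b)$. Also $Q_1^b(y^+\mathbf 1_\sigma)(y,\sigma')=P_{\sigma'\sigma}y^++O(b)$. Part 2 now follows from (3.2) and part 1.

For part 3, take $J=r$ and $s=t$. It suffices to treat $y$ on a grid of mesh $1/t$. Indeed, up to factors $1+O(1/t)$, each test function lies between those at the two neighboring grid points.

For $S_t\setminus A_t$, sum over the time $s$ at which the walk is at height $b+1$ or below. Lemma A.1(iii) gives
$$E_f\le Cb^5\sum_{s=r}^ts^{-3/2}\min\big\{(t-s+1)^{-1},\ y(t-s+1)^{-3/2}\big\}\le Cb^6t^{-3/2}(1+yr^{-1/2}),$$
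which is within the stated error.

For $A_t$, let $\varphi=\varrho_\sigma(\cdot-y)\mathbf 1_\sigma$, and consider a starting height $y_0\in(b,r^{1/2+\eta}]$. Lemma A.1(iv) and a Taylor expansion of the Gaussian density give
$$Q^b_{t-r}\varphi(y_0,\cdot)=C_\sigma(y_0-b)\,y\,t^{-3/2}\big(1+O(t^{-0.01+2\eta})\big)+O\big(t^{-1}+y_0t^{-3/2}\log t\big).$$
Sum this over $S_r$, using $\|S_r\|_r\prec t^{-0.495}$ and $D_r\prec1$. This proves the first formula.

The same calculation applies to $\varrho$. A node with only one edge to $S_{t-1}$ has $q_i\ge m-1\ge1$, and the other nodes of $A_t$ have negligible mass by Lemma 3.2. This proves the second formula. ∎

By part 2 and the Borel–Cantelli lemma, $D_t$ converges almost surely to a finite limit. For $N=0$ we call it the *strength* $D(v)$.

**Lemma 3.4.** *There are constants $c_*,\kappa_\downarrow,\kappa_\uparrow>0$ such that, almost surely, the following hold for every $v$.*

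1. *$\sum_{i\in B_t}\gamma_i\omega_t(i)y_t(i)^+\to c_*D(v)$.*
2. *$D(w)\ge e^{-\beta}D(v)$ for every neighbor $w$ of $v$.*
3. *Let $L=\lceil\log n\rceil$, and compute the intensities for the spheres around $v$ in $G_n$. Uniformly over $L/(2c)\le t\le2L/c$ and nodes $a$ with $\log a\le L-L^{0.01}$ and $y=y_t(a)\in[t^{0.01},t^{0.4}]$,*
$$\Lambda_t^\downarrow(a)=(\kappa_\downarrow D(v)+o(1))\,ye^{-\theta y}t^{-3/2},\qquad\Lambda_t^\uparrow(a)=\gamma_a(\kappa_\uparrow D(v)+o(1))\,ye^{-\theta y}t^{-3/2}.$$

*Proof.* Lemma 3.3(2) implies $D_t^\sigma\to\pi_\sigma D(v)$. The sum in part 1 equals
$$\sum_{s\ge0}e^{-\beta s}\sum_{i\in S_{t-s}}\gamma_i\omega_{t-s}(i)(y_{t-s}(i)-cs)^+.$$
Since $\|S_t\|_t\to0$, dominated convergence gives part 1. Part 2 follows because the ball of radius $t+1$ around $w$ contains $B_t$.

For the spheres in $G$, part 3 follows from (2.4) and Lemma 3.3(3). To pass to $G_n$, call a node *spoiled* if some geodesic from $v$ to it visits a label above $e^{L-1}$. An unspoiled node has the same distance from $v$, and the same $q_i$, in $G_n$ as in $G$. Nodes above $\exp(L-L^{0.01}/2)$ contribute negligibly, because of the factor $\varrho$. It therefore suffices to show that the spoiled nodes of $S_t$ below this label have negligible expected mass, for each $t\le2L/c$.

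Take $b=\log^2L$. Paths with a low pair after time $b^2$ contribute negligibly, as in Lemma 3.1. For the other paths, the product in Lemma 2.1 is at most $C^{b^2}$. The walk $X$, whose drift is $c>0$, must fall by $L^{0.01}/2-O(1)$. By Lemma A.1(i), this has probability at most $CLe^{-c_1L^{0.01}}$. Markov's inequality and the Borel–Cantelli lemma, applied over $L$, complete the proof. ∎

## 4 Comparing two fixed nodes

### 4.1 Absence of ties

**Lemma 4.1.** *With probability 1, the strengths are positive and pairwise distinct.*

*Proof.* By Lemma 3.4(2), if one strength vanishes then all do. So it suffices to exclude ties. We condition on $\psi$, and show that moving one edge can break a tie.

*Step 1: a late neighbor can carry a positive part of the strength.* Fix $v$, $N_0$ and $K_0$. Let $\mathcal B$ be the event that $\|B_s\|_s>K_0s$ for some $s\ge1$. Let $j$ be large. Condition on $G_{N_0}$, and on the event that the first slot of $j$ is its only slot pointing to $v$.

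With $R$ as in Lemma A.1(v), put
$$y_*=y_1(j)-R,\qquad b_s=y_*+(s-1)^{1/4},\qquad W_s=(b_s,\ y_*+2R+s-1).$$
Let $A_1=\{j\}$. Let $A_{s+1}$ consist of the nodes of $S_{s+1}$ with height in $W_{s+1}$ whose only edge to $S_s$ leads to $A_s$. Call $j$ *successful* if
$$\limsup_t\sum_{i\in A_t}\gamma_i\omega_t(i)y_t(i)^+>0.$$
We claim that, with conditional probability at least $p_0-o(1)$ as $j\to\infty$, either $j$ is successful or $\mathcal B$ occurs. Here $p_0>0$ does not depend on $N_0$ or $K_0$.

Fix $t\ge2$, and let
$$\varphi_s(y,\sigma)=\mathbb E\big[(Y_t-y_*)\mathbf 1_{\sigma_t=\uparrow};\ Y_{s'}\in W_{s'}\text{ for }s\le s'\le t\ \big|\ Y_s=y,\ \sigma_s=\sigma\big].$$
Lemma A.1(ii) gives $[\varphi_s]\le Cs$, and Lemma A.1(v) gives $\varphi_1(y_1(j),\sigma)\ge c_1$.

Apply Lemma 3.2 with $b=b_s$ until the first time that $\|B_s\|_s>K_0s$. All labels involved exceed $N_0$, so knowing $G_{N_0}$ has no effect. The errors satisfy $\sum_ss\varepsilon_s\to0$ as $j\to\infty$. Let $\mu=\|\{j\}\|_1$. Every node of $A_s$ has $q_i\ge1$, so the test functions $\mathbf 1_{W_s}$ show that $\mathbb E\|A_s\|_s\le C\mu$ before stopping.

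With the test functions $\varphi_s$ we get, unless the process stops,
$$\langle A_t,\varphi_t\rangle_t=\langle A_1,\varphi_1\rangle_1+\sum_s\xi_s+\sum_s\xi_s'.$$
The first term on the right lies between $c_1\mu$ and $C\mu$. The last sum has expected absolute value $o(\mu)$. The martingale sum has variance at most
$$C\mu\sum_ss^2e^{-cs-(1-\theta)y_*}\le C\mu^2.$$
By the Paley–Zygmund inequality, with probability at least $p_0-o(1)$ either $\mathcal B$ occurs or $\langle A_t,\varphi_t\rangle_t\ge c_1\mu$. This is uniform in $t$, so Fatou's lemma proves the claim.

*Step 2: moving an edge.* Suppose $\mathcal T=\{D(v)=D(w)\}$ has positive probability, where $v\ne w$. Let $\eta>0$. By (3.1), choose $K_0$ with $\mathbb P(\mathcal B)\le\eta$. Choose $N_0$ and an event $\mathcal T_0$ determined by $G_{N_0}$ with $\mathbb P(\mathcal T\triangle\mathcal T_0)\le\eta$.

For large $n$, choose $j\in(n,2n]$ with probability proportional to $p(j,v)$, or equivalently to $p(j,w)$. Form $G^0$, $G^v$ and $G^w$ by deleting the first slot of $j$, directing it to $v$, and directing it to $w$, respectively.

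The law of $G^v$ has density $Z/\mathbb EZ$ with respect to that of $G$, where $Z$ counts the nodes of $(n,2n]$ whose first slot points to $v$. This is a sum of independent indicators with mean bounded below. Hence $\mathbb P(G^v\in\mathcal E)\le C\,\mathbb P(\mathcal E)^{1/2}$ for every event $\mathcal E$, and likewise for $G^w$.

Let $d^0$ be the distance in $G^0$, so that $d^0(v,w)\le v+w$. By (2.3), $d^0(j,v)$ and $d^0(j,w)$ both exceed $v+w$ with probability $1-o(1)$. By Step 1, with probability at least
$$p_0(\mathbb P(\mathcal T)-\eta)-C\sqrt\eta-o(1),$$
this separation holds, both $G^v$ and $G^w$ belong to $\mathcal T$, and $j$ is successful in $G^v$. This probability is positive for small $\eta$ and large $n$.

On that event, the distances from $v$ to $i$ in $G^v$ and in $G^w$ are, respectively,
$$\min\{d^0(v,i),\ 1+d^0(j,i)\}\qquad\text{and}\qquad\min\{d^0(v,i),\ d^0(v,w)+1+d^0(j,i)\}.$$
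So the ball of radius $t$ around $v$ in $G^v$ contains the one in $G^w$. Each node of $A_t$ has a unique geodesic to $v$ in $G^v$, and this geodesic uses the moved edge. Hence $A_t$ lies in the difference of the two balls. Lemma 3.4(1) gives $D^{G^v}(v)>D^{G^w}(v)$.

The symmetric inclusion gives $D^{G^v}(w)\le D^{G^w}(w)$. Thus the two graphs cannot both belong to $\mathcal T$, a contradiction. ∎

### 4.2 Reaching a typical node

From now on,
$$L=\lceil\log n\rceil,\qquad H=L^{0.05},\qquad\ell=\lfloor L^{0.2}\rfloor,\qquad\mathcal R=\{i\le n:\log i\ge L-L^{0.3}\},$$
and "negligible" refers to $L$. We make first-moment estimates in $G_{\lfloor e^L\rfloor}$. Markov's inequality and the Borel–Cantelli lemma over $L$ then make them valid for all large $n$.

For $i,j\in\mathcal R$ we have $\bar p(i,j)\le CL\exp(L^{0.3}-L)=n^{-1+o(1)}$. By Chernoff's bound, almost surely for large $n$,
$$\text{every node of }\mathcal R\text{ has degree at most }\exp(2L^{0.3})\text{ in }G_n.\tag{4.1}$$
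So balls of radius $2\ell+2$ in the graph induced on $\mathcal R$ have $n^{o(1)}$ nodes. The expected number of cycles of length at most $2\ell+3$ in this graph is $n^{o(1)}$. Hence, for all but $n^{1/2}$ nodes of $\mathcal R$, the ball of radius $\ell+1$ induces a tree.

A *probe* from $u$ expands a set $I_u$ of nodes in $G_n$, and then either rejects $u$ or outputs a set of *targets*. Each target $a$ lies in $\mathcal R\setminus I_u$ and has exactly one edge to $I_u$. It therefore has $q_a\in\{m-1,m\}$ free slots. We use two probes.

* **The strip probe** is a breadth-first search from $u$. A node $i$ first reached at depth $j_i$ has *backward height* $z_i=\log i-L+cj_i$. It is expanded if $|z_i|<H$ and $j_i<\ell$. The probe accepts if the revealed edges form a tree and every node that was reached but not expanded has $z_i\ge H$. These nodes are the targets.
* **The ancestor probe** follows slots from $u$ for $g_0=\lceil L^{0.015}\rceil$ generations, and rejects if it leaves $\mathcal R$. It accepts if the last generation consists of $m^{g_0}$ distinct unexpanded nodes below $\exp(L-L^{0.01})$, each with one edge to $I_u$. These nodes are the targets.

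Give each target an integer deadline $k_a\in[1,L^2]$. We say that $u$ *escapes* from $v$ if every target $a$ is at distance greater than $k_a$ from $v$ in $G_n\setminus[N]$. Here $N$ is fixed.

For the strip probe we always use $k_a=k-j_a$, where $k$ may depend on $u$. If $v\notin I_u$, then $u$ escapes exactly when its distance from $v$ exceeds $k$. Indeed, every path from $u$ to $v$ leaves $I_u$ through a target.

With the intensities of the search from $v$ in $G_n\setminus[N]$, set
$$\Lambda_{u,t}=\sum_{a:\,k_a>t}\big(q_a\Lambda_t^\downarrow(a)+\Lambda_t^\uparrow(a)\big).$$

**Lemma 4.2.** *Fix $v\in(N,n]$ and a probe. Let $U$ be a set of accepted nodes, and let $x_{u,t}\ge0$. Suppose that membership of $u$ in $U$, its deadlines and the $x_{u,t}$ are determined by $\psi$ and the probe from $u$. Put $x_u=\sum_tx_{u,t}$, and let $\mathsf E$ be the number of nodes of $U$ that escape. Outside an event of probability $\exp(-n^{0.01})$, the following hold whenever (4.1) does.*

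1. *If $\Lambda_{u,t}\ge x_{u,t}$ for all $u\in U$ and all $t$, then $\mathsf E\le\sum_{u\in U}e^{-x_u}+n^{0.99}$.*
2. *Take the strip probe and a fixed $\eta\in(0,1)$. Suppose $(1+\eta)\Lambda_{u,t}\le x_{u,t}$ for all $u\in U$ and all $t$. Suppose also that $p(j,B_t)\le\eta/3$ whenever $j\ge a$ for a target $a$ with $k_a>t$. Then $\mathsf E\ge\sum_{u\in U}e^{-x_u}-n^{0.99}$.*

*Proof.* We may assume $x_{u,t}=0$ for $t\ge L^2$. Sample $n'=\lceil n^{0.1}\rceil$ independent uniform nodes, and run their probes before searching from $v$. Call the sample *separated* if the sets formed by each $I_u$ and its neighbors in $\mathcal R$ are disjoint and avoid $v$, and the expanded nodes obey the degree bound (4.1). The probes determine whether this holds. If $G_n$ satisfies (4.1), it holds with probability $1-o(1)$ over the sample.

A sampled node $u$ *survives* at time $t$ if $u\in U$ and no target $a$ lies in $B_{t\wedge k_a}$. Put
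$$V_t=\sum_{\text{sampled }u}\mathbf 1\{u\text{ survives at time }t\}\exp\Big(-\sum_{s\ge t}x_{u,s}\Big).$$
Let $\mathcal G_t$ be generated by $\mathcal F_t$ and the sample with its probes. Assume the sample is separated.

A survivor fails at the next step if a target with $k_a>t$ is adjacent to $S_t$. Apart from edges already known, this depends on the free slots of its own targets, and on which free slots of $S_t$ point to those targets. For one slot, the indicators of pointing to disjoint sets are negatively associated, and different slots are independent. So the survival indicators are negatively associated given $\mathcal G_t$, and Hoeffding's inequality applies to them [12]:
$$\mathbb P\big(|V_{t+1}-\mathbb E[V_{t+1}\mid\mathcal G_t]|>(n')^{0.6}\ \big|\ \mathcal G_t\big)\le2\exp(-2(n')^{0.2}).\tag{4.2}$$

The probes expand $n^{0.1+o(1)}$ nodes and use up $n^{0.1+o(1)}$ slots. Removing these changes $\Lambda_{u,t}$ by at most $n^{-0.8}$. Thus a survivor passes the next step with probability at most $\exp(-\Lambda_{u,t}+n^{-0.8})$. Under the hypothesis of part 1, it follows that $\mathbb E[V_{t+1}\mid\mathcal G_t]\le e^{n^{-0.8}}V_t$.

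For part 2, we first check that a survivor cannot fail through a known edge. Suppose $i\in S_t\cap I_u$ is adjacent to a target $a$ with $k_a>t$. A geodesic from $v$ to $i$ last enters $I_u$ from a target $a'\in S_{t'}$, with $t'<t$. The probe revealed a tree, so $j_{a'}\le j_a+t+1-t'$. Hence $k_{a'}\ge t'$, and $u$ has already failed.

Next, consider a free slot of $j$ with unconditioned probability $x$ of causing failure. It avoids doing so with probability at least
$$1-\frac{x}{1-p(j,\text{expanded nodes})}\ge e^{-(1+\eta)x},$$
because $x+p(j,\text{expanded nodes})\le\eta/3+o(1)$. Therefore $\mathbb E[V_{t+1}\mid\mathcal G_t]\ge V_t$.

Now suppose $G_n$ satisfies (4.1) and the hypothesis of one part, but violates its conclusion. With probability at least $1/2$ over the sample, the sample is separated, and $V_0/n'$ and $V_{L^2}/n'$ are within $n^{-0.03}$ of $n^{-1}\sum_Ue^{-x_u}$ and $\mathsf E/n$, respectively. One of the $L^2$ deviations in (4.2) must then occur. Such graphs have probability at most $4L^2\exp(-2(n')^{0.2})\le\exp(-n^{0.01})$. ∎

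The failure probability is small enough for a union bound over all $v\le n$ and polynomially many choices of deadlines. We also apply the lemma for all $N$ and all rational values of the parameters below.

A target of the strip probe is *good* if $z_a\le2H$ and $\log a\le L-L^{0.01}$. Otherwise it is *bad*. A node $u$ is *regular* if the strip probe accepts it and
$$\sum_{a\text{ bad}}(1+\gamma_a)e^{-\theta z_a}\le e^{-L^{0.04}},\qquad\sum_{a\text{ good}}(1+\gamma_a)e^{-\theta z_a}\le e^{L^{0.01}}.$$

**Lemma 4.3.** *Almost surely, all but a negligible fraction of the nodes $u\in[n]$ are regular and satisfy $d_n(u,1)\le L/c+L^{0.02}$. Moreover, $\max_ud_n(u,1)=O(L)$.*

*Proof.* Only a negligible fraction of the nodes start with $z_u\le-H$. For the others, use Lemma 2.1 with $\alpha=\theta$, noting that $\lambda(\theta)^{-j}i^{-\theta}=e^{-\theta L}e^{-\theta z}$. Averaged over $u$, the expected sum of $(1+\gamma)e^{-\theta z}$ over the endpoints of a class of paths is at most $CL$ times the corresponding probability for the backward walk. We sum over lengths up to $\ell$ and use Lemma A.1(i).

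* The expected number of nodes reached with $z\le-H$ is at most $CL\ell e^{-\theta H}$.
* The expected number reached at depth $\ell$ with $|z|<H$ is at most $CL\exp(\theta H-c_1\ell/H^2)$.
* A bad target requires a jump larger than $H-1$, or a rise of $H-1$ within $3H/c$ steps. The first sum in the definition of regularity thus has mean at most $Ce^{-c_1H}$.
* The second sum has mean at most $CL\ell$.

Together with the tree property after (4.1), these bounds prove the claim on regularity.

Next consider the ancestor probe from a node $u$ with $\log u\ge L-L^{0.3}/2$. By (2.3) with $\alpha=1/2$, it leaves $\mathcal R$ with probability at most $C^{g_0}Le^{-L^{0.3}/4}$. Since $p(j,i)\le C\gamma_i/i$, the expected number of ancestral lines of length $g_0$ staying above $\exp(L-L^{0.01})$ is at most $(CL^{0.01})^{g_0}/g_0!$. Both bounds are negligible. By the tree property, the probe accepts all but a negligible fraction of the nodes.

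Give its targets the deadline $\lfloor L/c\rfloor$, and take $v=1$. Each target has height in $[L^{0.011},L^{0.011}+c)$ at some time before its deadline. At that time $\Lambda^\downarrow_t(a)\ge\exp(-L^{0.011})$, by Lemmas 3.4(3) and 4.1. So Lemma 4.2(1) applies with $x_u\ge2^{g_0}\exp(-L^{0.011})\ge L$. A node that does not escape has $d_n(u,1)\le L/c+g_0$.

Finally, follow first slots from $u$. Given $\psi$, each $i<u$ is visited independently with probability $\psi_i$, and $\sum_{i<u}\psi_i=O(\log u)$. Chernoff's bound gives the last claim. ∎

### 4.3 Average distances

For regular $u$, define
$$Z_u=\frac{e^{-\theta L}(L/c)^{-3/2}}{e^\beta-1}\sum_{a\text{ good}}(q_a\kappa_\downarrow+\gamma_a\kappa_\uparrow)z_ae^{-\theta z_a},\qquad\bar k_u=\min\Big\{\Big\lceil\frac{-\log Z_u}{\beta}\Big\rceil,\ \Big\lceil\frac Lc+L^{0.02}\Big\rceil\Big\}.$$
Regularity gives $\bar k_u\ge L/c-L^{0.02}$. Put $\zeta_u=e^{\beta\bar k_u}Z_u<e^\beta$, and let $U_n$ be the set of regular nodes with $\zeta_u\ge1$. We write $\operatorname{Av}$ for the average over $u\in U_n$. None of these quantities depends on $v$.

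**Lemma 4.4.** *Almost surely, $U_n$ misses a negligible fraction of $[n]$. For every $v$ and $\eta\in(0,1)$, up to negligible errors that are uniform in $l\in\mathbb Z$,*
$$\operatorname{Av}e^{-(1+\eta)D(v)e^{\beta l}\zeta_u}\le\operatorname{Av}\mathbf 1\{d_n(u,v)>\bar k_u+l\}\le\operatorname{Av}e^{-(1-\eta)D(v)e^{\beta l}\zeta_u}.$$

*Proof.* Let $u$ be regular, let $|l|\le L^{0.02}$, and put $k=\bar k_u+l$. At time $t=k_a-1-s$, a target has height
$$y_t(a)=z_a+L-c(k-1-s)\ge H/2.$$
By (3.1), $\|B_t\|_t\le L^{1/2}$ for all $t\le L^2$ and large $n$. So (2.5) gives the condition on $p(j,B_t)$ in Lemma 4.2(2).

If $a$ is good and $0\le s\le L^{0.01}$, then $y_t(a)\sim z_a$ and $t\sim L/c$. By Lemma 3.4(3), the contribution of $a$ to $\Lambda_{u,t}$ is
$$(D(v)+o(1))\,(q_a\kappa_\downarrow+\gamma_a\kappa_\uparrow)\,z_ae^{-\theta y_t(a)}(L/c)^{-3/2}.$$
These terms sum to $(D(v)+o(1))e^{\beta k}Z_u$.

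For every other pair $(a,t)$, (2.5) bounds the contribution by $L(1+\gamma_a)e^{-\theta y_t(a)}$. These bounds sum to a negligible amount over the bad targets, and to $o(e^{\beta k}Z_u)$ over the good ones.

Replacing $D(v)+o(1)$ by a slightly smaller or larger rational number gives numbers $x_{u,t}$ as required in Lemma 4.2. This proves the two inequalities, with sums over $U_n$ divided by $n$ in place of averages. It also proves them for the set of regular nodes outside $U_n$.

Apply the first inequality to the latter set, with $v=1$ and $l=0$. Its nodes have $\zeta_u<1$ and $\bar k_u\ge L/c+L^{0.02}$. So, up to a negligible fraction of $n$, its size is at most $e^{2D(1)}$ times the number of nodes with $d_n(u,1)>L/c+L^{0.02}$. That number is negligible relative to $n$ by Lemma 4.3.

For $|l|>L^{0.02}$, the inequalities follow by monotonicity, since the bounds are already negligibly close to 0 or 1. ∎

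Define
$$\Gamma(x)=\sum_{k\in\mathbb Z}\big(e^{-xe^{\beta k}}-\mathbf 1_{k<0}\big),\qquad\Phi_n(x)=\operatorname{Av}\Gamma(xZ_u).$$
Shifting $k$ gives $\Gamma(e^{-\beta}x)=\Gamma(x)+1$. The function $-x\Gamma'(x)$ is positive, continuous and periodic in $\log x$. Therefore
$$\Phi_n(e^{-\beta}x)=\Phi_n(x)+1,\qquad c_1\le-x\Phi_n'(x)\le C,\tag{4.3}$$
with constants independent of $n$ and $x$.

**Theorem 1.** *Let $m\ge2$ and $\delta\in(0,\infty]$. With probability 1, for every node $v$,*
$$F_n(v)=\Phi_n(D(v))+o(1).$$
*In particular, $F_n(v)\sim c^{-1}\log n$, and $\liminf_n\,(F_n(w)-F_n(v))>0$ whenever $D(v)>D(w)$.*

*Proof.* Distances are $O(L)$, so the nodes outside $U_n$ contribute $o(1)$. For $u\in U_n$,
$$d_n(u,v)=\bar k_u+\sum_{l\in\mathbb Z}\big(\mathbf 1\{d_n(u,v)>\bar k_u+l\}-\mathbf 1_{l<0}\big),$$
and only $O(L)$ values of $l$ contribute. Also $\Gamma(xZ_u)=\bar k_u+\Gamma(x\zeta_u)$. Summing Lemma 4.4 over $l$ gives
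$$\Phi_n((1+\eta)D(v))-o(1)\le F_n(v)\le\Phi_n((1-\eta)D(v))+o(1).$$
Let $\eta\to0$ and use (4.3). ∎

For example, uniform attachment with $m=2$ has $\theta\approx0.75$ and $c\approx3.01$.

## 5 Existence of a persistent median

Theorem 1 orders any finite set of nodes. We must still exclude challengers whose labels grow with $n$. Such a node may be adjacent to the median, so its average distance may exceed the minimum by less than 1. We show that, asymptotically, a late node can do no better than this excess of 1.

Write $d^{(M)}$ for the distance in $G\setminus[M]$.

**Lemma 5.1.** *There is $\beta'<\beta$ such that, almost surely, for every $\eta>0$ and all powers $M$ of 2,*
$$\sup_{v>M}\ \sum_{M<i\le2M}e^{-\beta'd^{(M)}(v,i)}\le C_\eta M^\eta.$$

*Proof.* Choose $\alpha\in(1/2,\theta)$ and $\beta'\in(\log\lambda(\alpha),\beta)$. Give a path of length $s$ the weight $e^{-\beta's}$. For large $M$, Lemma 2.1 bounds the expected total weight of the paths in $G\setminus[M]$ from $i_0$ to $(M,2M]$ by $C\log(i_0+1)(M/i_0)^\alpha$.

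Raise the sum in the statement to a power $k\ge2$. This gives a sum over $k$-tuples of paths in a tree of geodesics from $v$. Delete their common initial segment, which can only increase the weight. What remains is a tree of $k$ paths from some node $v'>M$, two of which share only $v'$. So the $k$th power is bounded, for all $v$ at once, by the total weight $\Xi$ of all such tuples.

Count the two distinguished paths first. Each further path leaves the earlier ones at some distance $s$ from $v'$, at one of at most $k$ nodes for each $s$. It therefore contributes a factor at most $Ck\sum_se^{-\beta's}\log M$. Since $2\alpha>1$,
$$\mathbb E\,\Xi\le C_k(\log M)^k\sum_{v'>M}\log^2(v'+1)(M/v')^{2\alpha}\le C_kM(\log M)^{k+2}.$$
Almost surely, $\Xi\le M^2$ for all large powers $M$ of 2. Take $k>2/\eta$. ∎

Let $d_{n,N}$ be the distance in $G_n\setminus[N]$. The next lemma shows that routes avoiding the oldest nodes are rarely competitive, wherever they start.

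**Lemma 5.2.** *Almost surely, for every $\eta>0$ there is $N$ such that, for all large $n$, all $v\in(N,n]$ and all integers $l\le L^{0.02}$,*
$$\operatorname{Av}\mathbf 1\{d_{n,N}(u,v)\le\bar k_u+l\}\le\eta e^{\beta l}+L^{-3}.$$

*Proof.* Let $S_t^i$ be the sphere around $i$ in $G\setminus[i-1]$, and let $D_t^i$ be the corresponding value of $D_t$. We claim that for some $\varepsilon>0$, almost surely, for all $i\ge2$,
$$\|S_t^i\|_t\le Ci^{-\varepsilon}(t+1)^{1/5},\qquad\sum_{j\in S_t^i}(1+\gamma_j)\omega_t(j)\varrho(y_t(j)-y)\le Ci^{-\varepsilon}yt^{-3/2}.\tag{5.1}$$
The first bound is for all $t$. The second is for large $t$ and $y\in[t^{0.01},t^{0.4}]$.

By (3.1) and the Borel–Cantelli lemma, $\|S_t^i\|_t$ and $D_t^i$ are at most $C_{\eta'}\,i^{\theta-1}(i+t)^{\eta'}$ for every $\eta'>0$. This gives the first bound. It also gives the second when $i\ge t^{4/(1-\theta)}$.

For smaller $i$, use Lemma 3.3(3). We need $D_r^i\le Ci^{-\varepsilon}$. For $r\le i$ this has just been shown. For $r>i$, summing Lemma 3.3(2) over dyadic times gives $D_r^i\le D_i^i+Ci^{-0.4}$. This proves (5.1).

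Now let $B_t$ be the ball around any $v$ in $G_n\setminus[N]$. Split each geodesic from $v$ at its oldest node $i$. If $i\in(M,2M]$ and the endpoint lies in $B_t$, then the endpoint belongs to $S^i_{t-s}$ for some $s\ge d^{(M)}(v,i)$. Its weight at time $t$ is $e^{-\beta s}$ times its weight at time $t-s$, and its height is smaller by $cs$.

Summing (5.1) with Lemma 5.1 gives $\|B_t\|_t\le C(t+1)^{1/5}$. For large $t$ and $y\in[t^{0.01},t^{0.3}]$, it also gives
$$\sum_{j\in B_t}(1+\gamma_j)\omega_t(j)\varrho(y_t(j)-y)\le CN^{-\varepsilon/2}yt^{-3/2}.$$
Here we use the second bound of (5.1) when $s\le t^{0.01}$. When $s>t^{0.01}$ we use the first, together with the spare factor $e^{-(\beta-\beta')s}$. The constants do not depend on $v$ or $N$.

By (2.4), the intensities satisfy the upper bounds of Lemma 3.4(3), with $CN^{-\varepsilon/2}$ in place of $D(v)$. These upper bounds and the mass bound were all that the first inequality of Lemma 4.4 required. Apply Lemma 4.2(2) in the same way, with a union bound over $v$ and $l$. Then use $1-e^{-x}\le x$, and take $N$ large. The case $l<-L^{0.02}$ follows by monotonicity. ∎

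**Lemma 5.3.** *Almost surely, for every $\eta>0$ there is a finite set $\mathcal P$ such that, for all large $n$ and all $v\in[n]\setminus\mathcal P$,*
$$F_n(v)\ge\Phi_n\big(\max_{w\in\mathcal P}D(w)\big)+1-\eta.$$

*Proof.* Choose $l_0\ge1$ with $\sum_{l\ge l_0}\exp(-D(1)e^{\beta l})\le\eta/5$. By Lemmas 5.2 and 4.4, we can choose $N$, and then $R>N$, so that for large $n$ and all $v\in(N,n]$,
$$\operatorname{Av}\big(\bar k_u+l_0+1-d_{n,N}(u,v)\big)^+\le\frac\eta5,\qquad\operatorname{Av}\big(\bar k_u+l_0+1-(R-N)-d_n(u,1)\big)^+\le\frac\eta5.\tag{5.2}$$
Indeed, each left side is a sum over $O(L)$ values of $l$ of the averages bounded in those lemmas.

Let $\mathcal P$ consist of $[N]$ and all nodes on paths of length at most $(R+1)^2$ in $G$ between two distinct nodes of $[N]$. Split such a path at its youngest node, and apply (2.3) to both halves with $\alpha>1/2$. The expected number of paths is finite, so $\mathcal P$ is almost surely finite, for all $N$ and $R$.

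Fix $v\notin\mathcal P$. A path from $v$ to $[N]$ is *short* if it has length at most $R$ and meets $[N]$ only at its end. We claim that some $w\in\mathcal P$ lies on every short path.

If there is no short path, take $w=1$. Otherwise fix a short path, and let $w$ be its last node that lies on all short paths. Suppose $w\notin[N]$. For each later node $x$ on the fixed path, choose a short path avoiding $x$. The portions of all these paths from $w$ onward span at most $(R+1)^2$ nodes. In their union, no single node other than $w$ separates $w$ from $[N]$. By Menger's theorem, the union contains two paths from $w$ to $[N]$ that share only $w$. Hence $w\in\mathcal P$, as claimed.

A geodesic from $v$ to $u$ either begins with a short path, or first reaches $[N]$ after more than $R$ steps, or avoids $[N]$. Since $w\ne v$,
$$d_n(u,v)\ge\min\big\{1+d_n(u,w),\ R-N+d_n(u,1),\ d_{n,N}(u,v)\big\}.$$
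With (5.2), this gives
$$\operatorname{Av}d_n(u,v)\ge1+\operatorname{Av}\min\{d_n(u,w),\bar k_u+l_0\}-2\eta/5.$$

Let $D'=\max_{\mathcal P}D\ge D(1)$. Expand the minimum as in the proof of Theorem 1, keeping only the terms with $l<l_0$. Apply the first inequality of Lemma 4.4 to the finitely many possible $w$, and use $D(w)\le D'$. By the choice of $l_0$, the last average is at least $\Phi_n(D')-\eta/5-o(1)$. The nodes outside $U_n$ change this lower bound by only $o(1)$. ∎

**Theorem 2.** *Let $m\ge2$ and $\delta\in(0,\infty]$. With probability 1, the strength is maximized at a unique node $v_1^*$, and $v_1^*$ is the unique median of $G_n$ for all large $n$.*

*Proof.* Take $\mathcal P$ from Lemma 5.3. For a fixed $v\notin\mathcal P$, Theorem 1 and (4.3) give
$$D(v)\le e^{-\beta+C\eta}\max_{\mathcal P}D.\tag{5.3}$$
For small $\eta$, the maximum strength is therefore attained in $\mathcal P$. By Lemma 4.1 it is attained at a unique node $v_1^*$. For large $n$, this node beats the other nodes of $\mathcal P$ by Theorem 1. It beats all nodes outside $\mathcal P$ by Lemma 5.3. ∎

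## 6 Persistence of the top $K$ central nodes

Lemma 5.3 says nothing about the ranking of nodes whose average distance exceeds the minimum by 1 or more. This is enough, because infinitely many nodes have a smaller excess.

**Theorem 3.** *Let $m\ge2$ and $\delta\in(0,\infty]$. With probability 1, there is an infinite sequence of distinct nodes $v_1^*,v_2^*,\dots$ such that, for every $K$ and all large $n$,*
$$F_n(v_1^*)<F_n(v_2^*)<\dots<F_n(v_K^*)<F_n(v)\qquad\text{for all other }v\in[n].$$
*These are the nodes of strength greater than $e^{-\beta}D(v_1^*)$, in decreasing order of strength.*

*Proof.* Put $D^*=D(v_1^*)$. Every node has infinitely many neighbors, since $\sum_jp(j,v)=\infty$. By Lemma 3.4(2), the neighbors of $v_1^*$ have strength at least $e^{-\beta}D^*$. By Lemma 4.1, at most one of them attains this bound. On the other hand, (5.3) shows that for each $x>e^{-\beta}D^*$ only finitely many nodes have strength above $x$. So the sequence in the statement is well defined and infinite.

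Fix $K$. Since $D(v_K^*)>e^{-\beta}D^*$, (4.3) gives $\eta>0$ such that
$$\Phi_n(D^*)+1-\eta\ge\Phi_n(D(v_K^*))+\eta\qquad\text{for all large }n.$$
Take $\mathcal P$ from Lemma 5.3. For large $n$, all nodes outside $\mathcal P\cup\{v_1^*,\dots,v_K^*\}$ are less central than $v_K^*$. By Theorem 1 and Lemma 4.1, the finitely many remaining nodes are eventually ordered by strength. ∎

## 7 Discussion

We have shown that closeness centrality, the direct extension of the centroid, persists in uniform attachment graphs and in preferential attachment graphs with $\delta>0$. Several questions remain.

(i) For $\delta\le0$, the interval $(1-\chi,\chi)$ is empty, and the ball does not advance at constant speed. We conjecture that for $\delta=0$ and $m\ge2$ the median persists and eventually coincides with the node of largest degree.

(ii) Theorem 1 shows that $F_n(w)-F_n(v)$ is eventually within constant factors of $\log(D(v)/D(w))$. Because distances are integers, we expect this difference to oscillate in $\log n$. We have not proved that it does.

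(iii) We have no bound on the time of the last change of median. Such a bound would require a quantitative form of Lemma 4.1.

(iv) It would be interesting to treat betweenness centrality, and nonlinear attachment rules, for which the slots need not be conditionally independent.

## Appendix A. Two-type random walks

Let $(Y_t,\sigma_t)$ be either centered walk of Section 2.3, with stationary type law $\pi$ and $Y_0=y_0>0$. Let $\tau$ be the first time that $Y_t\le0$. Let $\bar f_t(y,\sigma)$ be the density of $(Y_t,\sigma_t)$ on $\{\tau>t\}$. Let $\mathsf n_t$ be the centered normal density of variance $\varsigma^2t$, where $\varsigma^2$ is the asymptotic variance of the walk. The estimates below are the two-type versions of classical ballot theorems.

**Lemma A.1.** *We have $\varsigma>0$, and the following hold for either initial type, all $t\ge1$ and all $y>0$.*

(i) *$\mathbb P(\max_{s\le t}|Y_s-y_0|\ge x)\le Ce^{-c_1\min(x,x^2/t)}$. The probability of staying for $t$ steps in an interval of length $x\ge1$ is at most $Ce^{-c_1t/x^2}$.*

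(ii) *$\mathbb E[Y_t;\tau>t]=y_0+O(1)$, and $\mathbb P(\tau>t)\le C(1+y_0)t^{-1/2}$.*

(iii) *$\bar f_t(y,\sigma)\le C(1+y_0)\min\{t^{-1},(1+y)t^{-3/2}\}$.*

(iv) *$\bar f_t(y,\sigma)=\pi_\sigma\big(\mathsf n_t(y-y_0)-\mathsf n_t(y+y_0)\big)+O\big(t^{-1}+(1+y_0)t^{-3/2}\log(t+1)\big)$.*

(v) *If $y_0=R$ is a large enough constant, then $\mathbb E[Y_t;\ s^{1/4}<Y_s<2R+s\text{ for all }s\le t]\ge R/2$.*

*Proof.* There is a function $e$ of the type such that $Y_t+e(\sigma_t)$ is a martingale. Its increments have uniformly exponential tails and conditional variance bounded below. This gives the first bound in (i). By memorylessness, overshoots over any level have uniformly exponential tails.

Let $f_t$ be the density of $(Y_t-y_0,\sigma_t)$ without killing. Its Fourier transform at $\xi$ is given by the $t$th power of a $2\times2$ matrix. The rows of this matrix are those of the type transition matrix, multiplied by factors of modulus at most $(1+c_1\xi^2)^{-1/2}$. Near zero, the leading eigenvalue is $\exp(-\varsigma^2\xi^2/2+O(|\xi|^3))$, so $\varsigma>0$. The corresponding projection is within $O(|\xi|)$ of the stationary one. Fourier inversion for $t\ge2$, and boundedness of $f_1$, give
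$$f_t(x,\sigma)=\pi_\sigma\mathsf n_t(x)+O(1/t)\tag{A.1}$$
uniformly in $x$. In particular $f_t\le Ct^{-1/2}$. Applying this to blocks of $Cx^2$ steps gives the second bound in (i).

Optional stopping gives the first claim of (ii). For $x\ge\max(y_0,1)$, it also shows that the walk leaves $(0,x)$ through the top with probability at most $C(1+y_0)/x$. Applied to the square of the martingale, it bounds the expected exit time by $C(1+y_0)x$. Taking $x=\sqrt t$ proves the second claim, which is trivial if $y_0>\sqrt t$. The same argument applies to $-Y$.

For (iii), divide the time interval into three nearly equal parts. Surviving the first part costs $C(1+y_0)t^{-1/2}$. The transition density over the second is at most $Ct^{-1/2}$. This already gives the first bound.

For the second bound, reverse the last part. A stationary two-state chain is reversible, so the reversed increments are those of a walk of the same kind. Staying positive backward from $y$ costs $C(1+y)t^{-1/2}$, by (ii) for $-Y$.

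For (iv), decompose the densities at $y$ and at $-y$ according to $\tau$, and subtract. Integrating (iii) against one jump shows that
$$\mathbb E[1+|Y_\tau|;\ \tau=s]\le C(1+y_0)s^{-3/2}.$$
The density of $Y_t$ at $-y$ on $\{\tau=t\}$ obeys the same bound with $s=t$. Up to that error, and omitting types from the notation,
$$\bar f_t(y)=f_t(y-y_0)-f_t(-y-y_0)-\mathbb E\big[f_{t-\tau}(y-Y_\tau)-f_{t-\tau}(-y-Y_\tau);\ \tau<t\big].$$
By (A.1) and $|\mathsf n_s'|\le C/s$, the integrand is at most $C(1+|Y_\tau|)/(t-\tau)$ in absolute value. The event $\tau\le t/2$ contributes $O(1/t)$. Its complement contributes $O((1+y_0)t^{-3/2}\log(t+1))$. Applying (A.1) to the first two terms proves (iv).

For (v), let $\tau'\le\tau$ be the exit time from the stated region. Optional stopping gives
$$\mathbb E[Y_t;\tau'>t]=R+O(1)-\mathbb E[Y_{\tau'};\tau'\le t].$$
Exits through the lower boundary contribute at most $\mathbb E\tau^{1/4}\le C\sqrt R$ to the last expectation, by (ii). Exits through the upper boundary contribute at most $\sum_s\mathbb E[Y_s;Y_s\ge2R+s]\le CRe^{-c_1R}$, by (i). The claim follows for large $R$. ∎
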